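\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\diam}{diam}

\title{The Helly property in $3$--manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine which compact, orientable $3$--manifolds $M$ have a fundamental group that acts geometrically on a Helly graph. We prove that $\pi_1(M)$ is Helly if and only if no prime summand of $M$ is a closed Nil manifold, a closed Sol manifold, or the closed flat manifold with holonomy $\Z/6$. In particular, the fundamental group of a nontrivial circle bundle over a closed hyperbolic surface is Helly. This gives a negative answer to the question of whether all Helly groups are $\CAT(0)$. We also prove that all extensions of hyperbolic groups with infinite cyclic kernel, and all Croke--Kleiner admissible groups, are Helly.
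\end{abstract}
\maketitle

\section{Introduction}

Much can be learned about a group from a geometric action on a nonpositively curved space. The classical spaces of this kind are the $\CAT(0)$ spaces, which are modeled on the Euclidean norm. Chalopin, Chepoi, Genevois, Hirai and Osajda \cite{CCGHO} developed a combinatorial alternative, which is modeled on the $\ell^\infty$ norm.

\begin{defn}
A connected graph is \emph{Helly} if every family of pairwise intersecting balls has a common vertex. A group is \emph{Helly} if it acts geometrically, that is, properly and cocompactly, on a locally finite Helly graph.
\end{defn}

Hyperbolic groups, cocompactly cubulated groups, Garside groups and Artin groups of type FC are Helly \cite{CCGHO,HO21}. Helly groups share many features with $\CAT(0)$ groups. For instance, they act geometrically on finite dimensional spaces with convex geodesic bicombings. The two classes differ, since the $(3,3,3)$ triangle group is $\CAT(0)$ but not Helly \cite{Hod23}. The opposite inclusion is one of the open problems collected by Haettel.

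\begin{ques}[Section~13 in \cite{Hae23}]
\label{ques:main}
Is every Helly group a $\CAT(0)$ group?
\end{ques}

In this paper, we answer Question~\ref{ques:main} in the negative by means of $3$--manifold groups.

\begin{thm}
\label{thm:notcat0}
\leavevmode
\begin{enumerate}
\item For $g\ge 2$ and $n\neq 0$, the group
\[
G_{g,n}=\bigl\langle a_1,b_1,\dots,a_g,b_g,z \bigm| z \text{ is central},\ [a_1,b_1]\cdots[a_g,b_g]=z^n\bigr\rangle
\]
is Helly, and no finite index subgroup of $G_{g,n}$ embeds in a $\CAT(0)$ group.
\item There are closed graph manifolds whose fundamental groups are Helly but not $\CAT(0)$.
\end{enumerate}
\end{thm}

The failure of the $\CAT(0)$ property in these examples is classical \cite{BH99,Lee95,KL96}. The new assertion is that they are Helly, and it is a special case of a complete classification. We call a closed, orientable $3$--manifold \emph{exceptional} if it supports the Nil or the Sol geometry, or if it is flat with holonomy group $\Z/6$.

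\begin{thm}
\label{thm:classification}
Let $M$ be a compact, connected, orientable $3$--manifold. Then $\pi_1(M)$ is Helly if and only if no prime summand of $M$ is exceptional.
\end{thm}

The closest earlier result is due to Hagen, Russell, Sisto and Spriano \cite[Theorem~1]{HRSS}. They prove that for closed $M$ the same condition characterizes when $\pi_1(M)$ is a hierarchically hyperbolic group. By \cite{HHP23}, such a group acts properly and coboundedly on an injective metric space. That space need not be locally compact or finite dimensional, and Hughes and Valiunas \cite{HV24} constructed a hierarchically hyperbolic group that is not Helly. Cubulation does not close this gap, because a graph manifold group is virtually cocompactly cubulated only when the manifold is chargeless \cite{HP15}. Theorem~\ref{thm:classification}, together with \cite[Theorem~1]{HRSS} and Theorem~\ref{thm:known}(1) below, has the following consequence.

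\begin{cor}
The fundamental group of a closed, orientable $3$--manifold is Helly if and only if it is a hierarchically hyperbolic group. In that case it acts geometrically on a proper injective metric space of finite combinatorial dimension.
\end{cor}

We now outline the proof of Theorem~\ref{thm:classification}. Osajda and Valiunas \cite{OV} showed that the Helly property passes from peripheral subgroups to relatively hyperbolic groups, and from a group to its strongly quasiconvex subgroups. Nguyen, Tran and Yang \cite{NTY21} showed that a manifold with boundary of higher genus can be enlarged to a hyperbolic or mixed manifold in which its group is strongly quasiconvex. These facts reduce the problem to geometric manifolds and graph manifolds.

The main work lies in the Seifert manifolds with hyperbolic base and the graph manifolds. We treat them together, using the \emph{admissible} actions on trees of Definition~\ref{defn:admissible}.

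\begin{thm}
\label{thm:admissible}
A group with an admissible action on a tree is Helly. In particular, the following groups are Helly:
\begin{enumerate}
\item groups with an infinite cyclic normal subgroup whose quotient is hyperbolic;
\item fundamental groups of graph manifolds;
\item the admissible groups of Croke and Kleiner \cite{CK02}.
\end{enumerate}
\end{thm}

The idea of the proof comes from the analysis of Sisto's special paths \cite{Sis18} in \cite[Section~3.2 and Appendix~A]{NTY21}. In the $L^1$--metric on the universal cover of a flip manifold, the point where a path crosses a JSJ plane can be slid toward a closest point projection in the base, at a bounded cost. Moreover, base and fiber are interchanged at each plane, so that each coordinate of a crossing point is controlled by one of the two adjacent pieces.

A bounded cost per plane suffices for strong quasiconvexity, but the Helly property does not allow errors to accumulate. In addition, a general graph manifold has no equivariant flip structure. We therefore construct an invariant, integer valued metric of $L^1$ type in which slides cost nothing. In this metric, every point has a bounded set of exact gates in every piece (Lemma~\ref{lem:gates}). We use the gates twice: to show that pairwise intersecting balls almost have a common point, and to show that the Helly hull is locally finite.

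Several other ingredients have predecessors. The metric on a piece is built from a minimization that is a relative version of the maximizing sections of Neumann and Reeves \cite{NR97}. It produces a quasimorphism that is bounded on the neighboring fibers, as do the quasimorphisms of \cite{HRSS}. That $L^1$--metrics are injective in dimension two goes back to \cite{MT83,Che00}. Our criterion for local finiteness adapts the cone type argument of Lang \cite{Lan13}.

Our construction uses the fact that JSJ planes separate. This leaves the following question open.

\begin{ques}
Can the tree in Theorem~\ref{thm:admissible} be replaced by a suitable hyperbolic complex? In particular, are Artin groups of extra-large type Helly?
\end{ques}

\subsection*{Overview}
Section~\ref{sec:prelim} contains background on Helly groups, a criterion for the Helly property, and the definition of admissible actions. Theorem~\ref{thm:admissible} is proved in Section~\ref{sec:admissible}. In Section~\ref{sec:manifolds}, we deduce Theorems~\ref{thm:notcat0} and~\ref{thm:classification}. The criterion is proved in Appendix~A.

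\section{Preliminaries}
\label{sec:prelim}

\subsection{Helly groups and their properties}
A subgroup $H$ of a finitely generated group is \emph{strongly quasiconvex} if every quasi-geodesic with endpoints in $H$ stays within a distance of $H$ that depends only on the quasi-geodesic constants. We use the following known results.

\begin{thm}
\label{thm:known}
\leavevmode
\begin{enumerate}
\item \textup{\cite[Theorems~1.1 and~1.5]{CCGHO}} Hyperbolic groups and cocompactly cubulated groups are Helly. A Helly group is biautomatic, and it acts geometrically on a proper injective metric space of finite combinatorial dimension.
\item \textup{\cite[Theorems~1.1 and~1.3]{OV}} A finitely generated relatively hyperbolic group is Helly if and only if its peripheral subgroups are Helly.
\item \textup{\cite[Theorem~1.4]{OV}} A strongly quasiconvex subgroup of a Helly group is Helly.
\item \textup{\cite{Hod23}} An $n$--dimensional crystallographic group is Helly if and only if its point group is conjugate in $GL_n(\R)$ to a group of signed permutation matrices.
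\end{enumerate}
\end{thm}

\subsection{Coarsely Helly spaces and spaces of finite type}
A metric space is \emph{locally finite} if its balls are finite.

\begin{defn}
A metric space $(X,d)$ is \emph{coarsely Helly} if there is a constant $C$ with the following property. Whenever points $x_i\in X$ and real numbers $r_i$ satisfy $d(x_i,x_j)\le r_i+r_j$ for all $i,j$ (including $i=j$), some $p\in X$ satisfies $d(p,x_i)\le r_i+C$ for all $i$.
\end{defn}

\begin{defn}
A function $F\colon X\times X\to\Z$ has \emph{finite type} if for every integer $C$ there is a finite partition of $X$ such that $\min\{F,C\}$ is constant on the product of any two parts. An integer valued metric $d$ has \emph{finite type} if for every $o\in X$ the function
\[
\langle x,y\rangle_o=d(x,o)+d(o,y)-d(x,y)
\]
has finite type.
\end{defn}

The next proposition is a variant of \cite[Theorem~1.2]{CCGHO} for metrics that need not be geodesic. We prove it in Appendix~A.

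\begin{prop}
\label{prop:criterion}
Let $d$ be a locally finite, integer valued, coarsely Helly metric of finite type on a set $X$. If a group $G$ acts on $X$ by isometries, with finite stabilizers and finitely many orbits, then $G$ is Helly.
\end{prop}

\subsection{Admissible actions}
Let $G$ act on a simplicial tree $T$. We allow inversions, and we allow $T$ to be a single vertex. For adjacent vertices $v,w$ we write $G_{vw}=G_v\cap G_w$.

\begin{defn}
\label{defn:admissible}
The action is \emph{admissible} if it has finitely many orbits of vertices and edges, and there are infinite cyclic subgroups $Z_v\le G_v$, with $gZ_vg^{-1}=Z_{gv}$ for all $g\in G$, such that:
\begin{enumerate}
\item $G_v/Z_v$ is hyperbolic for each vertex $v$;
\item for each edge $vw$, the groups $Z_v$ and $Z_w$ lie in $G_{vw}$, intersect trivially, and generate a subgroup of finite index;
\item $(G_{vw}\cap G_{vw'})/Z_v$ is finite whenever $w$ and $w'$ are distinct neighbors of $v$.
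\end{enumerate}
\end{defn}

By a \emph{graph manifold} we mean a compact, orientable, irreducible $3$--manifold with empty or incompressible toral boundary that is neither a Seifert manifold nor a Sol manifold, and whose JSJ pieces are all Seifert fibered.

\begin{lem}
\label{lem:examples}
The groups listed in Theorem~\ref{thm:admissible} have admissible actions on trees.
\end{lem}

\begin{proof}
For (1), take $T$ to be a point. For (3), take the Bass--Serre tree, with $Z_v$ the center of $G_v$. The three conditions are then immediate from the definition in \cite{CK02}.

For (2), cut the manifold along the tori and one-sided Klein bottles of its geometric decomposition \cite[Chapter~1]{AFW15}. Each piece fibers over a hyperbolic orbifold with boundary. Let $T$ be the tree dual to the lifted decomposition of the universal cover, and let $Z_v$ be generated by the regular fiber. The Klein bottles correspond to inverted edges. Each $G_{vw}$ is isomorphic to $\Z^2$, and the two fibers in it are independent, since otherwise the fibration would extend across a surface of the decomposition. Finally, distinct boundary lines of the universal cover of a hyperbolic orbifold with geodesic boundary have stabilizers with finite intersection.
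\end{proof}

\section{The Helly property in graph manifold groups and admissible groups}
\label{sec:admissible}

In this section, we fix an admissible action of $G$ on $T$ and construct a space that satisfies the hypotheses of Proposition~\ref{prop:criterion}. We write $\alpha\lesssim\beta$ if $\alpha\le\beta+c$ for a constant $c$ that depends only on the action and on the choices made in the construction. We write $\alpha\approx\beta$ if $\alpha\lesssim\beta$ and $\beta\lesssim\alpha$. All such errors are \emph{additive}. They are uniform over $T$, because there are finitely many orbits of vertices and edges.

\subsection{Some preparations}

\textbf{The planes.} For an ordered edge $(v,w)$, the group $G_{vw}/Z_v$ is two-ended. So it acts properly and cocompactly by isometries on a line $L_{vw}\cong\Z$. We choose these lines for representatives of the orbits of ordered edges, and transport them by $G$. After subdividing, we may assume that a generator of $Z_w$ translates $L_{vw}$ by an integer $N$ that does not depend on the edge. (If $T$ is a point, put $N=1$.)

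The \emph{plane} of the edge $e=vw$ is
\[
X_e=X_{vw}=L_{vw}\times L_{wv},
\]
with the $\ell^1$--metric $\|p-q\|$. We identify $X_{vw}$ with $X_{wv}$ by interchanging the coordinates. The group $G$ acts on the disjoint union of the planes, and $G_{vw}$ acts properly and cocompactly on $X_{vw}$.

\textbf{The pieces.} Fix a vertex $v$, a generator $z$ of $Z_v$, and put $Q=G_v/Z_v$. Define $\epsilon\colon G_v\to\{\pm1\}$ by $gzg^{-1}=z^{\epsilon(g)}$. We adjoin an $N$-th root of $z$ by setting
\[
P=\bigl(\langle\tau\rangle\rtimes G_v\bigr)/\langle \tau^Nz^{-1}\rangle,\qquad g\tau g^{-1}=\tau^{\epsilon(g)}.
\]
Then $G_v$ has finite index in $P$, the subgroup $\langle\tau\rangle$ is infinite cyclic and normal, and $P/\langle\tau\rangle=Q$. The action of $G_v$ on the planes $X_{vw}$ extends to $P$, where $\tau$ translates each factor $L_{wv}$ by one unit in the direction of $z$. We use coordinates $(s,t)$ on $X_{vw}$ with $\tau(s,t)=(s,t+1)$, and we call the lines $t=\mathrm{const}$ \emph{horizontal}. The \emph{piece} of $v$ is the $P$--set
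\[
X_v=P\sqcup\bigsqcup_{w}X_{vw},
\]
where $w$ runs over the neighbors of $v$.

Let $w_1,\dots,w_r$ represent the $G_v$--orbits of neighbors of $v$. Choose points $o_j\in X_{vw_j}$ and a finite generating set $S$ of $P$. Let $Y$ be the graph with vertex set $X_v$ and the following edges:
\begin{itemize}
\item \emph{light} edges, joining $(s,t)$ to $(s+1,t)$ in each plane;
\item \emph{heavy} edges, joining each $g\in P$ to $gu$ for $u\in S$, and to $go_j$ for each $j$.
\end{itemize}
The graph $Y$ is connected and locally finite, and $P$ acts on it geometrically. Hence $Q$ acts geometrically on the \emph{base} $B=Y/\langle\tau\rangle$, so $B$ is a hyperbolic graph. We denote the covering map $Y\to B$ by $x\mapsto\bar x$, and the graph metric of $B$ by $|p-q|$. For a path $\gamma$ in $Y$ or in $B$, let $\ell(\gamma)$ and $n(\gamma)$ be the numbers of its light and heavy edges.

The base contains the disjoint lines $L_w=L_{vw}$, which are uniform quasi-geodesics. Let $\pi_w\colon B\to L_w$ be a closest point projection. Distances between points of $L_w$ will be measured along $L_w$. We use three standard facts about hyperbolic graphs.
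\begin{enumerate}
\item[(P1)] The map $\pi_w$ is coarsely Lipschitz, and $\pi_w(L_{w'})$ has uniformly bounded diameter for $w'\ne w$.
\item[(P2)] A quasi-geodesic from $p$ to a point of $L_w$ passes within a distance of $\pi_w(p)$ that depends only on its constants.
\item[(P3)] If $\pi_w(p)$ and $\pi_w(q)$ are far enough apart, then every geodesic $[p,q]$ passes uniformly close to $L_w$.
\end{enumerate}
The second part of (P1) comes from Definition~\ref{defn:admissible}(3). Indeed, a long projection makes $L_{w'}$ stay close to a long segment of $L_w$. Boundedly many lines pass near each vertex, so a nontrivial element of $Z_w$ would then preserve $L_{w'}$.

\begin{lem}
\label{lem:holonomy}
There is an integer $A\ge1$ such that the following hold.
\begin{enumerate}
\item If $\gamma$ is a path in $Y$ from $x$ to $\tau^mx$, then $|m|\le A\,n(\gamma)$.
\item If $\gamma$ is a path in $B$ from $p$ to $q$ that uses no edge of $L_w$, then $\pi_w(p)$ and $\pi_w(q)$ are at most $A(n(\gamma)+1)$ apart.
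\end{enumerate}
\end{lem}

\begin{proof}
In (2), the path consists of $n(\gamma)$ heavy edges and at most $n(\gamma)+1$ segments of lines other than $L_w$. So (2) follows from (P1).

For (1), let $H_j\le P$ be the stabilizer of the horizontal line through $o_j$. Since $\langle\tau\rangle$ permutes the horizontal lines of $X_{vw_j}$ simply transitively, $H_j$ maps isomorphically onto $G_{vw_j}/Z_v\le Q$. These images are two-ended, and they form an almost malnormal family by Definition~\ref{defn:admissible}(3). Hence $Q$ is hyperbolic relative to them \cite[Theorem~7.11]{Bow12}.

Thus $Q$ has a finite relative presentation with a linear relative Dehn function \cite{Osi06}. This means that there are a constant $A_0$ and a finite subset $\mathcal R$ of the kernel of
\[
F(S)*H_1*\dots*H_r\to Q
\]
with the following property: every word of length $n$ in $S^{\pm1}\cup\bigcup H_j$ that is trivial in $Q$ is a product of at most $A_0n$ conjugates of elements of $\mathcal R^{\pm1}$. Each element of $\mathcal R$ evaluates in $P$ to a power of $\tau$, and each conjugate of $\tau^i$ is $\tau^{\pm i}$. So for a suitable $A$, a word of length $n$ that evaluates to $\tau^m$ satisfies $|m|\le An$.

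If $n(\gamma)=0$, then $m=0$. Otherwise $\gamma$ meets $P$. After a cyclic shift and a translation, we may assume that $\gamma$ runs from $1$ to $\tau^{\pm m}$. A heavy edge inside $P$ gives a letter of $S^{\pm1}$. An excursion $g,\ go_j,\dots,g'o_j,\ g'$ into a plane stays on one horizontal line, so it gives the letter $g^{-1}g'\in H_j$. Hence $\tau^{\pm m}$ is the value of a word of length at most $n(\gamma)$.
\end{proof}

\subsection{The metric on a piece}
\label{subsec:piece}

Put $K=3A+1$, and give a path the weight $\omega(\gamma)=\ell(\gamma)+Kn(\gamma)$. For $x,y\in X_v$, define
\[
\delta(x,y)=\min\{\omega(\gamma)+m : m\in\Z,\ \gamma \text{ is a path in $Y$ from $x$ to } \tau^{-m}y\}.
\]
Suppose that $\gamma$ and $\gamma'$ join $x$ to $\tau^{-m}y$ and $\tau^{-m'}y$. Then $|m-m'|\le A(n(\gamma)+n(\gamma'))$ by Lemma~\ref{lem:holonomy}. As $K>A$, the minimum exists. We call a path that attains it \emph{optimal}. The same estimate shows that an optimal path $\gamma$ satisfies
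\begin{equation}
\label{eq:compare}
\ell(\gamma)+(K-A)\,n(\gamma)\le\ell(\gamma')+(K+A)\,n(\gamma')
\end{equation}
for every path $\gamma'$ in $B$ with the same endpoints as the image of $\gamma$.

The function $\delta$ is not symmetric and takes negative values, but it satisfies the triangle inequality and
\[
\delta(x,\tau y)=\delta(x,y)+1,\qquad \delta(\tau x,y)=\delta(x,y)-1.
\]
Subpaths of optimal paths are optimal. If $\bar p$ lies on the image of an optimal path for $(x,y)$, then $\delta(x,y)=\delta(x,p)+\delta(p,y)$. Replacing $\tau$ by $\tau^{-1}$ in the definition turns $\delta(x,y)$ into $\delta(y,x)$, so each statement about $\delta$ has a reversed version. We set
\[
b(x,y)=\frac{\delta(x,y)+\delta(y,x)}2,\qquad a(x,y)=\frac{\delta(x,y)-\delta(y,x)}2,
\]
and
\[
d_v(x,y)=\max\{\delta(x,y),\delta(y,x)\}=b(x,y)+|a(x,y)|.
\]
The function $b$ depends only on $\bar x$ and $\bar y$. The function $a$ is antisymmetric, and $a(x,\tau y)=a(x,y)+1$. Thus $b$ measures distance in the base and $a$ measures displacement along the fiber.

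\begin{lem}
\label{lem:optimal}
\leavevmode
\begin{enumerate}
\item Optimal paths project to uniform quasi-geodesics, and $|\bar x-\bar y|\le b(x,y)\le K|\bar x-\bar y|$.
\item If $\bar p$ is uniformly close to a geodesic $[\bar x,\bar y]$, then $\delta(x,p)+\delta(p,y)\approx\delta(x,y)$.
\item For all $x,y,u\in X_v$, we have $a(x,y)+a(y,u)\approx a(x,u)$.
\item There is an integer $R_0$ with the following property. If $y\in X_{vw}$, then the image of an optimal path for $(x,y)$ first meets $L_w$ within $R_0$ of $\pi_w(\bar x)$, and from then on it runs monotonically along $L_w$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply \eqref{eq:compare} to the subpaths of an optimal path, with $\gamma'$ a geodesic. This gives the first claim. Traversing a lifted geodesic in both directions gives the upper bound on $b$. For the lower bound, concatenate optimal paths for $(x,y)$ and $(y,x)$ and apply Lemma~\ref{lem:holonomy}(1). This shows that $2b(x,y)$ is at least the total number of their edges.

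(2) By the Morse lemma, an optimal path for $(x,y)$ contains a point $p'$ with $|\bar p-\bar p'|$ bounded. Then
\[
\delta(x,y)\le\delta(x,p)+\delta(p,y)\le\delta(x,p')+\delta(p',y)+2b(p,p')\lesssim\delta(x,y).
\]

(3) Choose $p$ so that $\bar p$ is close to all three sides of a geodesic triangle with vertices $\bar x,\bar y,\bar u$. By (2), $a(x,y)\approx a(p,y)-a(p,x)$, and likewise for the other two pairs.

(4) Let $\gamma$ be the image of an optimal path. Suppose that it runs from $p$ to $q\in L_w$ and uses no edge of $L_w$, and put $n=n(\gamma)$. Compare $\gamma$ with a geodesic from $p$ to $\pi_w(p)$ followed by a segment of $L_w$. By \eqref{eq:compare} and Lemma~\ref{lem:holonomy}(2), we have $(K-A)n\le(K+A)|p-\pi_w(p)|+A(n+1)$. That is,
\begin{equation}
\label{eq:entry}
(A+1)\,n\le(K+A)\,|p-\pi_w(p)|+A.
\end{equation}
If $p\in L_w$, then $n=0$. So the image of an optimal path cannot leave $L_w$ and return to it. It cannot backtrack along $L_w$ either.

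Now let $q$ be the first point of $L_w$ on the image of an optimal path for $(x,y)$. By (P2), this image passes a point $p$ close to $\pi_w(\bar x)$ no later than it reaches $q$. By \eqref{eq:entry}, the subpath from $p$ to $q$ has boundedly many heavy edges. So $q$ is close to $\pi_w(p)$ by Lemma~\ref{lem:holonomy}(2), and $\pi_w(p)$ is close to $\pi_w(\bar x)$ by (P1).
\end{proof}

By Lemma~\ref{lem:optimal}(1), and since $\delta(x,\tau^mx)=m$, the function $d_v$ is a locally finite, integer valued metric. It is $P$--invariant, because an element of $P$ either preserves $\delta$ or reverses its arguments. By Lemma~\ref{lem:optimal}(4), in each plane
\[
\delta\bigl((s,t),(s',t')\bigr)=|s-s'|+t'-t.
\]
So $d_v$ restricts to the $\ell^1$--metric on every plane $X_{vw}$.

\begin{lem}
\label{lem:pieceHelly}
The space $(X_v,d_v)$ is coarsely Helly.
\end{lem}

\begin{proof}
We regard $b$ as a metric on $B$, and we proceed in three steps.

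\textbf{Step 1: the four point condition.} For points $p_1,\dots,p_4$ of $B$, write $b_{ij}=b(p_i,p_j)$. We claim that
\begin{equation}
\label{eq:fourpoint}
b_{12}+b_{34}\le\max\{b_{13}+b_{24},\ b_{14}+b_{23}\}+2c
\end{equation}
for a constant $c$. Since $B$ is hyperbolic, after interchanging $p_3$ and $p_4$ if necessary, some vertex $q$ is close to both $[p_1,p_3]$ and $[p_2,p_4]$. By Lemma~\ref{lem:optimal}(2), $b_{13}+b_{24}\approx\sum_i b(p_i,q)\ge b_{12}+b_{34}$.

\textbf{Step 2: $(B,b)$ is coarsely Helly.} Suppose that $b(p_i,p_j)\le r_i+r_j$ for all $i,j$. Fix $o\in B$ and put $\rho=\sup_i(b(o,p_i)-r_i)$. This is finite by the triangle inequality. If $\rho\le1$, then $o$ is the required point. Otherwise choose $i$ with $b(o,p_i)-r_i>\rho-1$, and a vertex $q\in[o,p_i]$ with $b(o,q)\approx\rho$. Then $b(q,p_i)\approx r_i$. For every $j$, \eqref{eq:fourpoint} gives
\[
b(q,p_j)+b(o,p_i)\lesssim\max\{b(q,o)+b(p_j,p_i),\ b(q,p_i)+b(p_j,o)\}\lesssim\rho+r_i+r_j .
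\]
Hence $b(q,p_j)\lesssim r_j$.

\textbf{Step 3: the fiber coordinate.} Suppose that $d_v(x_i,x_j)\le r_i+r_j$ for all $i,j$. Fix $o\in X_v$, and put $h_i=a(o,x_i)$ and $b_{ij}=b(x_i,x_j)$. By Lemma~\ref{lem:optimal}(3), after increasing all the $r_i$ by a constant we have
\begin{equation}
\label{eq:pairs}
|h_i-h_j|+b_{ij}+c\le r_i+r_j .
\end{equation}
The set
\[
I_{ij}=\{h\in\R:\ |h-h_i|+|h-h_j|+b_{ij}\le r_i+r_j\}
\]
is then the closed interval with center $(h_i+h_j)/2$ and radius $(r_i+r_j-b_{ij})/2$.

Consider two such intervals $I_{ij}$ and $I_{kl}$. By \eqref{eq:fourpoint}, we may label $k$ and $l$ so that $b_{ij}+b_{kl}\le b_{ik}+b_{jl}+2c$. Adding \eqref{eq:pairs} for the pairs $(i,k)$ and $(j,l)$ gives
\[
|h_i+h_j-h_k-h_l|+b_{ij}+b_{kl}\le r_i+r_j+r_k+r_l,
\]
which says that the two intervals meet. So all the intervals contain a common point $h$.

Step~2 now applies to the points $\bar x_i$ and the radii $r_i-|h-h_i|$. It gives $q\in B$ with $b(q,\bar x_i)\lesssim r_i-|h-h_i|$ for all $i$. Choose $p$ over $q$ with $|a(o,p)-h|\le1$. Then $|a(p,x_i)|\approx|h-h_i|$, and so $d_v(p,x_i)\lesssim r_i$.
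\end{proof}

\begin{lem}
\label{lem:piecetype}
The metric $d_v$ has finite type.
\end{lem}

\begin{proof}
Fix $o\in X_v$ and an integer $C$. We first show that the nonnegative function
\[
F(x,y)=\delta(x,o)+\delta(o,y)-\delta(x,y)
\]
has finite type. For a positive integer $\rho$, let $U_\rho\subset X_v$ be a finite set that maps onto the ball of radius $\rho$ about $\bar o$ in $B$. Put
\[
F_\rho(x,y)=\max_{p\in U_\rho}\bigl[(\delta(x,o)-\delta(x,p))+(\delta(o,y)-\delta(p,y))\bigr].
\]
For a fixed $p$, the two differences are integers bounded independently of $x$ and $y$. So $F_\rho$ is constant on the products of the parts of a finite partition. Also $F_\rho\le F$, with equality if an optimal path for $(x,y)$ passes over the ball.

Suppose that no optimal path does. Let $q$ be a vertex close to all sides of a geodesic triangle with vertices $\bar o,\bar x,\bar y$. Then $q$ is close to the image of an optimal path, so $\rho\lesssim|\bar o-q|$. Choose $p\in U_\rho$ with $\bar p\in[\bar o,q]$ and $|\bar o-\bar p|\approx\rho$. The point $\bar p$ is close to both $[\bar x,\bar o]$ and $[\bar o,\bar y]$. So Lemma~\ref{lem:optimal} gives
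\[
2\rho\lesssim\delta(p,o)+\delta(o,p)\lesssim F_\rho(x,y),
\]
with errors independent of $\rho$. Hence $\min\{F,C\}=\min\{F_\rho,C\}$ when $\rho$ is large, and $F$ has finite type.

Now put $\alpha(x)=d_v(x,o)-\delta(x,o)$ and $\beta(x)=d_v(x,o)-\delta(o,x)$. Then
\[
\langle x,y\rangle_o=\min\{F(x,y)+\alpha(x)+\beta(y),\ F(y,x)+\alpha(y)+\beta(x)\}.
\]
All the summands are nonnegative integers. So it suffices to refine the partition for $\min\{F,C\}$ by the values of $\min\{\alpha,C\}$ and $\min\{\beta,C\}$.
\end{proof}

If $T$ is a point, Theorem~\ref{thm:admissible} already follows from these two lemmas and Proposition~\ref{prop:criterion}.

\subsection{Horizontal slides and gates}

A \emph{box} in a plane is a product $I\times J$ of finite intervals of integers. Let $r$ be the closest point retraction onto the box, taken in each coordinate. We say that a function $f$ on the plane is \emph{centered} in the box if
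\[
f(p)=f(r(p))+\|p-r(p)\|\qquad\text{for all } p.
\]
This property persists when we enlarge the box, add a constant to $f$, or take the minimum of finitely many functions centered in the same box.

\begin{lem}
\label{lem:centered}
There is a constant $R$ such that the following hold for every neighbor $w$ of $v$.
\begin{enumerate}
\item For $x\in X_v$, the restriction of $d_v(x,\cdot)$ to $X_{vw}$ is centered in a box $I\times J$ with $\pi_w(\bar x)\in I$ and $\diam I,\ \diam J\le R$.
\item For every neighbor $w'\neq w$, there is an interval $I\supset\pi_w(L_{w'})$ with $\diam I\le R$ and the following property. For every finite interval $J'\subset L_{w'v}$, the restrictions to $X_{vw}$ of the functions $d_v(x,\cdot)$, for $x\in L_{vw'}\times J'$, are all centered in one box $I\times J$ with $\diam J\le\diam J'+R$.
\item If $x,y\in X_v$ and the projections $\pi_w(\bar x),\pi_w(\bar y)$ are more than $R$ apart, then some $p\in X_{vw}$ satisfies $d_v(x,p)+d_v(p,y)\approx d_v(x,y)$.
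\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $I$ be the $R_0$--neighborhood of $\pi_w(\bar x)$ in $L_w$, and let $r_I$ be the retraction onto $I$. Put $\varphi^+(s)=\delta(x,(s,0))$ and $\varphi^-(s)=\delta((s,0),x)$. Both functions are $1$--Lipschitz. By Lemma~\ref{lem:optimal}(4) and its reversed version,
\[
\varphi^\pm(s)=\varphi^\pm(r_I(s))+|s-r_I(s)|.
\]
So the function $\psi_x=(\varphi^--\varphi^+)/2$ satisfies $\psi_x=\psi_x\circ r_I$, and its values differ from each other by at most $2R_0$. We have
\[
d_v(x,(s,t))=\frac{\varphi^+(s)+\varphi^-(s)}2+|t-\psi_x(s)|.
\]
This function is centered in $I\times J$ for any interval $J$ whose convex hull contains the values of $\psi_x$.

(2) By (P1), one interval $I$ of bounded diameter contains the intervals chosen in (1) for all $x\in X_{vw'}$. Since $\psi_x(s)=-a(x,(s,0))$, the proof of (1) shows that $a$ has bounded oscillation along horizontal lines in its second variable. By antisymmetry, the same holds in its first variable. So there is a number $t_0$ such that $\psi_x(s)\approx t'+t_0$ for all $x=(s',t')\in X_{vw'}$ and all $s$. This gives the interval $J$.

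(3) By (P3), some point of $L_w$ is close to $[\bar x,\bar y]$. Choose $p$ over this point with $|a(x,p)|\le1$. By Lemma~\ref{lem:optimal}, $b(x,p)+b(p,y)\approx b(x,y)$ and $a(p,y)\approx a(x,y)$.
\end{proof}

We now assemble the pieces. Construct $(X_v,d_v)$ for one vertex in each orbit, and transport it by $G$. Let $X$ be the union of all the pieces, with $X_v$ and $X_w$ identified along $X_{vw}$ for each edge $vw$. Each point lies in at most two pieces. Define
\[
d(x,y)=\min\sum_{i=1}^k d_{v_i}(x_{i-1},x_i),
\]
where the minimum is over all chains $x=x_0,\dots,x_k=y$ with $x_{i-1},x_i\in X_{v_i}$. This is a $G$--invariant, integer valued metric. It is locally finite, because each $d_v$ is locally finite and each nontrivial step has length at least one. The group $G$ acts on $X$ with finite stabilizers and finitely many orbits.

For a vertex or an edge $c$ of $T$, put
\[
D_c(x,y)=\min_{p\in X_c}\bigl[d(x,p)+d(p,y)\bigr]\ \ge\ d(x,y).
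\]
The metrics $d_v$ and $d_w$ agree on $X_{vw}$, so a backtrack $v,w,v$ can be removed from a chain without making it longer. Hence, if $x\in X_u$ and $y\in X_{u'}$, some minimizing chain follows the geodesic $[u,u']$ of $T$. It follows that $d=d_v$ on $X_v$, and that
\begin{equation}
\label{eq:through}
d(x,y)=D_c(x,y)\qquad\text{for every vertex or edge $c$ of } [u,u'].
\end{equation}

For each $x\in X$, fix a vertex $v(x)$ with $x\in X_{v(x)}$. We say that $x$ is on the \emph{$v$--side} of the edge $e=vw$ if $v(x)$ is closer to $v$ than to $w$. By \eqref{eq:through} and the triangle inequality,
\begin{equation}
\label{eq:monotone}
D_v(x,y)\le D_e(x,y)=D_w(x,y)\qquad\text{if $x$ and $y$ are on the $v$--side of } e=vw.
\end{equation}

The next lemma is the key step. Its bounds do not depend on the number of planes between $x$ and the given edge.

\begin{lem}
\label{lem:gates}
If $x$ is on the $v$--side of the edge $vw$, then the restriction of $d(x,\cdot)$ to $X_{vw}$ is centered in a box $I\times J\subset L_{vw}\times L_{wv}$ with $\diam I\le R$ and $\diam J\le2R$.

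If $v(x)=v$, we may take $I$ as in Lemma~\ref{lem:centered}(1). Otherwise we may take $I$ as in Lemma~\ref{lem:centered}(2), where $w'$ is the neighbor of $v$ in the direction of $v(x)$.
\end{lem}

\begin{proof}
We use induction on the distance from $v(x)$ to $v$. If $v(x)=v$, this is Lemma~\ref{lem:centered}(1). Otherwise, by induction, the restriction of $d(x,\cdot)$ to $X_{w'v}$ is centered in a box $\Pi=I'\times J'\subset L_{w'v}\times L_{vw'}$ with $\diam I'\le R$.

For $u\in X_v$, \eqref{eq:through} shows that $d(x,u)$ is the minimum of $d(x,q)+d(q,u)$ over $q\in X_{w'v}$. Slide $q$ to its retraction $r(q)\in\Pi$. The first term decreases by exactly $\|q-r(q)\|$, and the second increases by at most that amount. Therefore
\begin{equation}
\label{eq:gate}
d(x,u)=\min_{q\in\Pi}\bigl[d(x,q)+d_v(q,u)\bigr]\qquad\text{for all } u\in X_v .
\end{equation}
In the coordinates of the piece $X_v$, the two factors of $\Pi$ are interchanged, so $\Pi\subset L_{vw'}\times I'$. By Lemma~\ref{lem:centered}(2), the restrictions to $X_{vw}$ of the functions $d_v(q,\cdot)$, for $q\in\Pi$, are centered in one box $I\times J$ with $\diam I\le R$ and $\diam J\le\diam I'+R\le2R$. By \eqref{eq:gate}, the same is true of $d(x,\cdot)$.
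\end{proof}

For an edge $e$, let $\Pi_e(x)$ be the box given by Lemma~\ref{lem:gates}. For a vertex $v$, let $\Pi_v(x)=\{x\}$ if $v=v(x)$. Otherwise let $\Pi_v(x)=\Pi_e(x)$, where $e$ is the edge at $v$ in the direction of $v(x)$. All these sets have diameter at most $3R$, and \eqref{eq:gate} holds with $\Pi=\Pi_v(x)$.

For every vertex or edge $c$, choose a \emph{gate} $g_c(x)\in\Pi_c(x)$. Then for $u\in X_c$ and $x,y\in X$ we have
\begin{align}
d(x,u)&\approx d(x,g_c(x))+d(g_c(x),u),\label{eq:rough}\\
D_c(x,y)&\approx d(x,g_c(x))+d(g_c(x),g_c(y))+d(g_c(y),y).\label{eq:Dc}
\end{align}

\begin{lem}
\label{lem:ranktwo}
There is a constant $C_1$ with the following property. If $x$ and $y$ are on the $v$--side of $e=vw$, and $D_e(x,y)>d(x,y)+C_1$, then the $L_{vw}$--coordinates of $g_e(x)$ and $g_e(y)$ differ by at most $C_1$.
\end{lem}

\begin{proof}
If $v\notin[v(x),v(y)]$, then $v(x)$ and $v(y)$ lie beyond the same neighbor $w'$ of $v$. By Lemma~\ref{lem:gates}, both coordinates lie in one interval of diameter at most $R$.

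Suppose that $v\in[v(x),v(y)]$, so that $D_v(x,y)=d(x,y)$. By Lemma~\ref{lem:gates}, the two coordinates are within $R$ of $\pi_w(\overline{g_v(x)})$ and $\pi_w(\overline{g_v(y)})$, respectively. If they differ by more than $3R$, then Lemma~\ref{lem:centered}(3) applies to $g_v(x)$ and $g_v(y)$. Together with \eqref{eq:Dc}, it gives $D_e(x,y)\lesssim D_v(x,y)=d(x,y)$. This is impossible if $C_1$ is large.
\end{proof}

\subsection{The Helly property of the assembled space}

\begin{prop}
\label{prop:Helly}
The space $(X,d)$ is coarsely Helly.
\end{prop}

\begin{proof}
Suppose that $d(x_i,x_j)\le r_i+r_j$ for all $i,j$. For a constant $C\ge C_1$ to be chosen, let $T_{ij}$ be the set of vertices $v$ of $T$ with
\[
D_v(x_i,x_j)\le r_i+r_j+C.
\]
By \eqref{eq:through}, this set contains the vertices of $[v(x_i),v(x_j)]$. By \eqref{eq:monotone}, it spans a subtree. Since $X$ is locally finite, each $T_{ii}$ is finite.

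\textbf{Claim:} if $C$ is large enough, then any two of these subtrees intersect.

Suppose that $T_{ij}$ and $T_{kl}$ are disjoint. Choose an edge $e=vw$ that separates them, with $T_{ij}$ on the side of $v$. Then $w\notin T_{ij}$ and $v\notin T_{kl}$. So \eqref{eq:monotone} gives
\begin{equation}
\label{eq:bad}
D_e(x_i,x_j)>r_i+r_j+C,\qquad D_e(x_k,x_l)>r_k+r_l+C.
\end{equation}
Write $g_e(x_i)=p_i=(s_i,t_i)\in L_{vw}\times L_{wv}$, and similarly for $j,k,l$. Applying Lemma~\ref{lem:ranktwo} on each side of $e$, we get $|s_i-s_j|\le C_1$ and $|t_k-t_l|\le C_1$. Hence
\[
\|p_i-p_j\|+\|p_k-p_l\|\le|t_i-t_j|+|s_k-s_l|+2C_1\le\|p_i-p_k\|+\|p_j-p_l\|+4C_1 .
\]
By \eqref{eq:Dc} and \eqref{eq:through}, it follows that
\begin{align*}
D_e(x_i,x_j)+D_e(x_k,x_l)&\lesssim D_e(x_i,x_k)+D_e(x_j,x_l)\\
&=d(x_i,x_k)+d(x_j,x_l)\le r_i+r_j+r_k+r_l .
\end{align*}
The error here does not depend on $C$. So this contradicts \eqref{eq:bad} for large $C$, and the claim is proved.

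Pairwise intersecting subtrees, one of which is finite, have a common vertex $v$. Put $r_i'=r_i-d(x_i,g_v(x_i))$. By \eqref{eq:Dc}, we have $d_v(g_v(x_i),g_v(x_j))\lesssim r_i'+r_j'$ for all $i,j$. After increasing the $r_i'$ by a constant, Lemma~\ref{lem:pieceHelly} gives $p\in X_v$ with $d_v(p,g_v(x_i))\lesssim r_i'$ for all $i$. Therefore $d(p,x_i)\lesssim r_i$.
\end{proof}

\begin{prop}
\label{prop:type}
The metric $d$ has finite type.
\end{prop}

\begin{proof}
Fix $o\in X$ and an integer $C$. For a vertex $v$, put
\[
F_v(x,y)=d(x,o)+d(o,y)-D_v(x,y)\ \le\ \langle x,y\rangle_o .
\]
We first show that $F_v$ has finite type. Choose $o_v\in X_v$, and for $p\in\Pi_v(x)$ put
\[
\theta(x,p)=d(x,o)-d(x,p)-d_v(p,o_v).
\]
By \eqref{eq:gate}, we have $|\theta|\le\Theta$, where $\Theta=d(o,o_v)+\lceil6R\rceil$. The same formula shows that $D_v(x,y)$ is the minimum of $d(x,p)+d_v(p,q)+d(q,y)$ over $p\in\Pi_v(x)$ and $q\in\Pi_v(y)$. Hence
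\[
F_v(x,y)=\max_{p\in\Pi_v(x),\ q\in\Pi_v(y)}\bigl[\theta(x,p)+\theta(y,q)+\langle p,q\rangle_{o_v}\bigr].
\]
By Lemma~\ref{lem:piecetype}, there is a finite partition of $X_v$ such that $\min\{\langle p,q\rangle_{o_v},C+2\Theta\}$ depends only on the parts $[p]$ and $[q]$. Associate to $x$ the set of pairs $(\theta(x,p),[p])$ with $p\in\Pi_v(x)$. There are finitely many possible sets, and those of $x$ and $y$ determine $\min\{F_v(x,y),C\}$. So $F_v$ has finite type.

For $\rho>0$, let $V_\rho$ be the finite set of vertices $v$ with $d(o,X_v)\le\rho$. It now suffices to show that for large $\rho$,
\begin{equation}
\label{eq:max}
\min\{\langle x,y\rangle_o,C\}=\max_{v\in V_\rho}\min\{F_v(x,y),C\}\qquad\text{for all } x,y\in X.
\end{equation}
Let $u$ be the vertex of $[v(x),v(y)]$ closest to $v(o)$. If $u\in V_\rho$, then $F_u(x,y)=\langle x,y\rangle_o$ by \eqref{eq:through}, and \eqref{eq:max} holds.

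Otherwise, the geodesic from $v(o)$ to $u$ crosses an edge $e=vw$ from $v\in V_\rho$ to $w\notin V_\rho$. This edge separates $v(o)$ from both $v(x)$ and $v(y)$. Let $p=g_e(o)$. By \eqref{eq:through} and \eqref{eq:rough}, we have $d(o,x)\approx d(o,p)+d(p,x)$, and likewise for $y$. Since $p\in X_v\cap X_w$, we also have $D_v(x,y)\le d(x,p)+d(p,y)$ and $d(o,p)>\rho$. Thus $2\rho\lesssim F_v(x,y)$, with an error independent of $\rho$. For large $\rho$, both sides of \eqref{eq:max} therefore equal $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:admissible}]
By Propositions~\ref{prop:Helly} and~\ref{prop:type}, the action of $G$ on $(X,d)$ satisfies the hypotheses of Proposition~\ref{prop:criterion}. So $G$ is Helly. The three special cases follow from Lemma~\ref{lem:examples}.
\end{proof}

\section{The Helly property of $3$--manifold groups}
\label{sec:manifolds}

In this section, all manifolds are compact, connected and orientable. We treat geometric manifolds first, then mixed manifolds, and finally the general case. We refer to \cite{AFW15} for the standard decompositions.

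\subsection{Geometric $3$--manifold groups}

\begin{prop}
\label{prop:geometric}
Let $M$ be irreducible, with empty or incompressible toral boundary. Suppose that $M$ is a hyperbolic, Seifert or Sol manifold. Then $\pi_1(M)$ is Helly if and only if $M$ is not exceptional.
\end{prop}

\begin{proof}
If $M$ is hyperbolic, then $\pi_1(M)$ is hyperbolic relative to a possibly empty collection of copies of $\Z^2$. So it is Helly by Theorem~\ref{thm:known}. If $M$ is a Seifert manifold with hyperbolic base orbifold, then Theorem~\ref{thm:admissible}(1) applies to the fiber subgroup.

If $M$ is a closed Nil or Sol manifold, then $\pi_1(M)$ is not automatic \cite{E92}. So it is not Helly, by Theorem~\ref{thm:known}(1).

If $M$ is closed and flat, then its holonomy is trivial, $\Z/2$, $\Z/3$, $\Z/4$, $\Z/6$ or $(\Z/2)^2$, acting by rotations. The signed permutation matrices of determinant one form the rotation group $S_4$ of the cube. It contains a conjugate of each of these groups except $\Z/6$. So Theorem~\ref{thm:known}(4) gives the conclusion.

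In the remaining cases, $\pi_1(M)$ is finite, or is $\Z^2$, or is the Klein bottle group. These groups are cocompactly cubulated, and hence Helly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:notcat0}]
The group $G_{g,n}$ is Helly by Theorem~\ref{thm:admissible}(1). It is the fundamental group of a circle bundle with nonzero Euler number over a closed hyperbolic surface, and the same is true of each of its finite index subgroups. In such a group, the center is infinite cyclic and has finite image in the abelianization.

Suppose that a finite index subgroup $H$ embeds in a $\CAT(0)$ group. Then $H$ acts properly by semisimple isometries on a $\CAT(0)$ space, so its nontrivial central elements are hyperbolic isometries. By \cite[Theorem~II.6.12]{BH99}, the center of $H$ is a direct factor of a finite index subgroup of $H$. It therefore has infinite image in the abelianization of that subgroup, which is a contradiction.

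For (2), Leeb \cite{Lee95} and Kapovich--Leeb \cite{KL96} give closed graph manifolds whose fundamental groups have no proper action by semisimple isometries on a complete $\CAT(0)$ space. These groups are Helly by Theorem~\ref{thm:admissible}(2).
\end{proof}

\subsection{Mixed $3$--manifold groups}

An irreducible manifold with empty or incompressible toral boundary is \emph{mixed} if its JSJ decomposition is nontrivial and has a hyperbolic piece.

\begin{prop}
\label{prop:mixed}
The fundamental group of a mixed manifold is Helly.
\end{prop}

\begin{proof}
The group is hyperbolic relative to the fundamental groups of the maximal connected unions of Seifert pieces, together with those of the JSJ tori and boundary tori that are adjacent only to hyperbolic pieces \cite{Dah03,BW13}. Each such union is a Seifert manifold or a graph manifold with nonempty boundary. Its group is Helly by Proposition~\ref{prop:geometric} or Theorem~\ref{thm:admissible}. Now apply Theorem~\ref{thm:known}(2).
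\end{proof}

\subsection{Compact $3$--manifold groups}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Decomposing $M$ along spheres and discs expresses $\pi_1(M)$ as the free product of a free group and the groups of irreducible, $\partial$--irreducible manifolds $M_1,\dots,M_k$ with nontrivial fundamental groups. The closed $M_i$ are exactly the closed irreducible prime summands of $M$. The group $\pi_1(M)$ is hyperbolic relative to the subgroups $\pi_1(M_i)$. By Theorem~\ref{thm:known}(2), it is Helly if and only if they all are. So we may assume that $M$ is irreducible and $\partial$--irreducible.

\textbf{Case 1:} $M$ has empty or toral boundary. By geometrization, $M$ is as in Proposition~\ref{prop:geometric}, or is a graph manifold, or is mixed. The conclusion follows from Proposition~\ref{prop:geometric}, Theorem~\ref{thm:admissible} and Proposition~\ref{prop:mixed}, respectively.

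\textbf{Case 2:} $M$ has a boundary component of genus at least two. Nguyen, Tran and Yang \cite[Section~4.3]{NTY21} show that attaching hyperbolic manifolds with totally geodesic boundary to $M$ yields a finite volume hyperbolic or mixed manifold $M'$ such that $\pi_1(M)$ is a strongly quasiconvex subgroup of $\pi_1(M')$. The group $\pi_1(M')$ is Helly by Case~1. Hence $\pi_1(M)$ is Helly by Theorem~\ref{thm:known}(3).
\end{proof}

\section*{Appendix A}
\subsection*{The Helly hull of a space of finite type}

We prove Proposition~\ref{prop:criterion}. The construction of the Helly hull is classical (see \cite{CCGHO,Lan13}). We include it because our metrics are not graph metrics.

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Let $\Delta$ be the set of functions $f\colon X\to\Z$ with $f(x)+f(y)\ge d(x,y)$ for all $x,y$. Let $E$ be the set of pointwise minimal elements of $\Delta$. Functions in $\Delta$ are nonnegative, so by Zorn's lemma each of them dominates an element of $E$. A function $f\in\Delta$ is minimal if and only if no single value can be lowered by one, that is, if and only if
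\begin{equation}
\label{eq:extremal}
f(x)=\max_{y\in X}\bigl[d(x,y)-f(y)\bigr]\qquad\text{for all } x\in X.
\end{equation}
In particular, elements of $E$ are $1$--Lipschitz. The function $d_x=d(x,\cdot)$ lies in $E$, and $\|f-d_x\|_\infty=f(x)$ for all $f\in E$. Make $E$ into a graph by joining two functions when they are at sup-distance one. The group $G$ acts on this graph, and $x\mapsto d_x$ is equivariant and injective.

\textbf{The graph $E$ is Helly.} Let $f_i\in E$, and let $r_i\ge0$ be integers with $\|f_i-f_j\|_\infty\le r_i+r_j$. The function $\min_i(f_i+r_i)$ lies in $\Delta$, because
\[
f_i(x)+r_i+f_j(y)+r_j\ge f_i(x)+f_i(y)\ge d(x,y).
\]
Let $f\in E$ be dominated by it. Then $f\le f_i+r_i$, and \eqref{eq:extremal} gives
\[
f_i(x)=\max_y\bigl[d(x,y)-f_i(y)\bigr]\le\max_y\bigl[d(x,y)-f(y)\bigr]+r_i=f(x)+r_i .
\]
So $\|f-f_i\|_\infty\le r_i$ for all $i$. The case of two functions shows that $E$ is connected and that its graph metric is the sup-metric. The general case then shows that $E$ is Helly.

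\textbf{The graph $E$ is locally finite.} Fix $o\in X$ and an integer $C\ge0$. Let $f\in E$ satisfy $\|f-d_o\|_\infty\le C$, and put $h=f-d_o$. By \eqref{eq:extremal},
\[
h(x)=\max_{y\in X}\bigl[-\langle x,y\rangle_o-h(y)\bigr].
\]
Since $|h|\le C$, the maximum does not change if we replace $\langle x,y\rangle_o$ by $\min\{\langle x,y\rangle_o,2C+1\}$. So $h$ is constant on the parts of a finite partition of $X$ that depends only on $o$ and $C$. There are only finitely many such functions $h$. Hence the ball of radius $C$ about $d_o$ is finite.

\textbf{The action is geometric.} Given $f\in E$, apply the coarse Helly property to all points $x\in X$, with radii $f(x)$. We obtain $p\in X$ with $d(p,x)\le f(x)+C_0$ for all $x$, where $C_0$ does not depend on $f$. By \eqref{eq:extremal}, $\|f-d_p\|_\infty=f(p)\le C_0$. Since $G$ has finitely many orbits in $X$ and $E$ is locally finite, the action on $E$ is cocompact. It is proper because $E$ is connected and locally finite, and the stabilizer of $d_o$ is finite.
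\end{proof}

\end{document}
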